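# The sharp range of Weil–Petersson sectional curvature in terms of the systole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine every Weil–Petersson sectional curvature up to a factor depending only on the topological type. We find the precise upper bound for sectional curvature in terms of the systole, with the exact exponent and leading constant. This answers a question of Wolpert. We also confirm his expectation that the optimal vanishing rate is the cube of the product of the short lengths. Finally, we show that the least sectional curvature at a surface of small systole $\Lambda$ is $-3/(\pi\Lambda)+O(\Lambda^2)$, uniformly in the topological type.

## 1. Introduction

Let $X=\mathbb H/\Gamma$ be a finite-area hyperbolic surface of genus $g$ with $n$ cusps. Tangent vectors to Teichmüller space at $X$ are harmonic Beltrami differentials. As in [W12], the Weil–Petersson metric is the real part of $\langle\mu,\nu\rangle=\int_X\mu\bar\nu$, where integrals are taken against hyperbolic area.

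Write $K(\mu,\nu)$ for the sectional curvature, and $K_{\min}(X)$, $K_{\max}(X)$ for its extreme values at $X$. Let $\operatorname{sys}(X)$ be the systole. Let $\sigma(X)$ be the product of the lengths of the primitive closed geodesics shorter than $1$.

### Previous results

Tromba [T] and Wolpert [W86] proved that $K<0$. In [W12], Wolpert proved
$$K(\nabla\ell_\alpha,i\nabla\ell_\alpha)=-\frac{3}{\pi\ell_\alpha}+O(\ell_\alpha),\qquad K_{\min}(X)\ge-\frac{3+\epsilon}{\pi\operatorname{sys}(X)}-c_{g,n,\epsilon}.$$
For small systole, Bridgeman and Wu [BW] obtained $K_{\min}\ge-C/\operatorname{sys}$ with a constant that is absolute but not sharp.

Finding a precise upper bound in terms of the systole is posed as an open question in [W12]. An earlier claim in [H] that $K\le-c\operatorname{sys}$ was withdrawn; see the footnote to [W12, Theorem 14]. Melrose and Zhu [MZ] gave full boundary expansions of the metric, and decay rates of the curvature in normal and tangential directions. The best general upper bound I know is Wolpert's [W19]:
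$$K_{\max}(X)\le-c_{g,n}\,\sigma(X)^7.$$
He states there the expectation that the optimal exponent is three.

### New results

**Theorem A.** *Let $3g-3+n\ge2$ and $r=2g+n-4+\min(g,2)$. As $\Lambda\to0$,*
$$\sup_{\operatorname{sys}(X)\ge\Lambda}K_{\max}(X)=-(1+o(1))\,\frac{9\cdot2^{g-1}}{\pi}\left(\frac{7\zeta(3)}{8\pi^4}\right)^{r}\Lambda^{3r-1}.$$
*The same holds for the supremum over $\operatorname{sys}(X)=\Lambda$.*

The exponent is $3n-13$ for $g=0$, is $3n-4$ for $g=1$, and is $6g+3n-7$ for $g\ge2$.

To describe all planes, fix a Bers constant $L=L(g,n)$ and a pants decomposition $\mathcal P$ of $X$ with lengths less than $L$. Two distinct curves of $\mathcal P$ are *adjacent* if they bound a common pair of pants. A *chain* with $j$ steps is a sequence $\gamma_0,\dots,\gamma_j$ of successively adjacent curves. Put $\hat\ell_\gamma=\min(\ell_\gamma,1)$ and
$$w_{\alpha\alpha}=\frac1{\hat\ell_\alpha},\qquad w_{\alpha\beta}=\hat\ell_\alpha\hat\ell_\beta\max_{\alpha=\gamma_0,\dots,\gamma_j=\beta}\ \prod_{i=1}^{j-1}\hat\ell_{\gamma_i}^{\,3}\quad(\alpha\ne\beta),$$
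where the maximum is over chains. The unit gradients $e_\alpha=\nabla\ell_\alpha/\|\nabla\ell_\alpha\|$, $\alpha\in\mathcal P$, form a complex basis of the tangent space.

**Theorem B.** *Let $\mu=\sum a_\alpha e_\alpha$ and $\nu=\sum b_\alpha e_\alpha$ span a real plane. Put $\Xi_{\alpha\beta}=a_\alpha\otimes b_\beta-b_\alpha\otimes a_\beta\in\mathbb C\otimes_{\mathbb R}\mathbb C=\mathbb R^4$. With constants depending only on $(g,n)$,*
$$-K(\mu,\nu)\asymp\frac{\sum_{\alpha,\beta}w_{\alpha\beta}|\Xi_{\alpha\beta}|^2}{\sum_{\alpha,\beta}|\Xi_{\alpha\beta}|^2}.$$
*In particular, if $3g-3+n\ge2$, then*
$$-K_{\max}(X)\asymp\min_{\alpha\ne\beta}w_{\alpha\beta}\qquad\text{and}\qquad K_{\max}(X)\le-c_{g,n}\,\sigma(X)^3.$$
*The exponent $3$ is optimal whenever $3g-3+n\ge3$.*

**Theorem C.** *The following hold with $\epsilon_0$, $C$ and all implied constants absolute.*

*(i) Let $\ell_\alpha\le\epsilon_0$, and define $\delta_\alpha$ by $\|\nabla\ell_\alpha\|^2=\frac2\pi\ell_\alpha(1+\delta_\alpha)$. Then $c_{g,n}\ell_\alpha^3\le\delta_\alpha\le C\ell_\alpha^3$ for some $c_{g,n}>0$, and*
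$$K(e_\alpha,ie_\alpha)=-\frac{3}{\pi\ell_\alpha}(1+8\delta_\alpha)+O(\ell_\alpha^4).$$

*(ii) Let $\alpha\ne\beta$ have lengths at most $\epsilon_0$, and let $z,z'\in\mathbb C^*$. Then*
$$K(ze_\alpha,z'e_\beta)=-\frac94\,\langle\nabla\log\ell_\alpha,\nabla\log\ell_\beta\rangle\,\bigl(1+O(\ell_\alpha^2+\ell_\beta^2)\bigr).$$

*(iii) For every $X$, with $\Lambda=\operatorname{sys}(X)$,*
$$K_{\min}(X)\ge-\frac{3}{\pi\Lambda}-C\min(\Lambda,1)^2.$$

By (i) and (iii), $K_{\min}=-3/(\pi\Lambda)+O(\Lambda^2)$ for small $\Lambda$. For each fixed $(g,n)$ the error has exact order $\Lambda^2$.

**A correction.** The main theorem of [W12] also states that the curvature in (ii) is $O(\epsilon^4)$ when $\ell_\alpha,\ell_\beta\le\epsilon$. By Theorem B, its order is exactly $\epsilon^2$ for adjacent curves of length $\epsilon$. That statement of [W12] is not used here.

**Sources of ideas.** The ball-packing estimate in Lemma 2 and the identity behind Lemma 3(a) are Wolpert's [W08, W12]. So is the observation that summing over twists gives a factor $\ell^3$ for each collar crossed [W19]. Working on $X\times X$ follows Wu's treatment of the curvature operator [Wu]. Sums over shortest paths, like those in Section 6, occur for Eisenstein series in [MZ].

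## 2. Standard facts and a positive quadratic form

**The operator $\Delta$.** Let $D$ be the Laplacian and $\Delta=2(2-D)^{-1}$. The operator $\Delta$ is self-adjoint on $L^2(X)$ with $0\le\Delta\le1$. Its kernel is [F]
$$G(x,x')=\frac1\pi\sum_{\tau\in\Gamma}Q(\cosh d(x,\tau x')),\qquad Q(u)=\frac u2\log\frac{u+1}{u-1}-1=\sum_{k\ge1}\frac{u^{-2k}}{2k+1}.$$
Put $[f,h]=\int_Xf\,\Delta h$. On real functions, $N(f)=[f,f]^{1/2}$ is a norm, and $N(f)\le\|f\|_2$.

If $h$ is smooth and both $h$ and $Dh$ are bounded, then
$$h=\tfrac12\Delta(2-D)h.\tag{1}$$
Indeed, the difference lifts to a bounded solution of $Dv=2v$ on $\mathbb H$. Its mean on the circle of radius $R$ about $x$ is $v(x)\cosh R$, so $v=0$.

**Curvature.** Write $\mu\bar\nu=f+ih$ with $f,h$ real, and $|\mu\wedge\nu|^2=\|\mu\|^2\|\nu\|^2-(\operatorname{Re}\langle\mu,\nu\rangle)^2$. In our normalization, the Tromba–Wolpert formula ([T], [W86], [W12, §5]) gives
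$$-K(\mu,\nu)\,|\mu\wedge\nu|^2=[|\mu|^2,|\nu|^2]-[f,f]+3[h,h].\tag{2}$$

**Collars** [Bu, Chapter 4]. A simple closed geodesic $\alpha$ has an embedded collar $\mathcal C_\alpha=\{|t|<t_\alpha\}$, where $\sinh t_\alpha\sinh(\ell_\alpha/2)=1$. Here $(s,t)$ are Fermi coordinates, with area element $\cosh t\,ds\,dt$. The collar has area at most $4$.

Disjoint simple geodesics have disjoint collars. Primitive geodesics of length at most $1$ are simple and pairwise disjoint, and on their collars the injectivity radius is comparable to $\ell_\alpha\cosh t$. Outside these collars and the cusp regions of area $1$, the injectivity radius has an absolute lower bound.

**Gradients** ([G], [W12, Theorem 8]). Put $\mu_\alpha=\nabla\ell_\alpha$. Then $\mu_\alpha=\frac2\pi\sum_A\omega_A$, summed over the lifts $A\subset\mathbb H$ of $\alpha$, where
$$|\omega_A|=p_A:=\operatorname{sech}^2d(\cdot,A).$$
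On $\mathcal C_\alpha$ use the conformal coordinate $s+iy$ with $\tan y=\sinh t$. The term $\omega_A$ belonging to the core is $\cos^2y=\operatorname{sech}^2t$. Every tangent vector has the form $\mu=\bar\phi\cos^2y$ there, with $\phi=\sum_k\phi_ke^{2\pi ik(s+iy)/\ell_\alpha}$, and
$$\langle\mu,\mu_\alpha\rangle=\ell_\alpha\overline{\phi_0}=\int_\alpha\mu\,ds.\tag{3}$$

**Riera's formula** ([R], [W12, Theorem 8]). Let $\alpha,\beta$ be simple, and either equal or disjoint. An *orthogeodesic* from $\alpha$ to $\beta$ is a $\Gamma$-orbit of ordered pairs $(A,B)$ of distinct lifts. We identify it with the projection of their common perpendicular, and put $u=u(A,B)=\cosh d(A,B)$. The pairing $\langle\mu_\alpha,\mu_\beta\rangle$ is real, and
$$\langle\mu_\alpha,\mu_\beta\rangle=\frac2\pi\ell_\alpha\mathbf 1_{\alpha=\beta}+\frac4\pi\sum Q(u),$$
summed over orthogeodesics. Define
$$\Sigma_{\alpha\beta}=\sum u^{-2}.$$
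Since $u\ge\cosh(t_\alpha+t_\beta)$, for bounded lengths we get
$$\langle\mu_\alpha,\mu_\beta\rangle=\frac2\pi\ell_\alpha\mathbf 1_{\alpha=\beta}+\frac4{3\pi}\Sigma_{\alpha\beta}\bigl(1+O(\ell_\alpha^2\ell_\beta^2)\bigr),\tag{4}$$
with a nonnegative error term.

**The frame** ([W08, Theorem 4.3], [W12, Corollary 11]). If the lengths of $\mathcal P$ are less than the Bers constant, then
$$\Bigl\|\sum_{\alpha\in\mathcal P}a_\alpha\nabla\ell_\alpha^{1/2}\Bigr\|^2\asymp_{g,n}\sum_{\alpha\in\mathcal P}|a_\alpha|^2.\tag{5}$$

Our first step removes the cancellation from (2). Regard Beltrami differentials as sections of a real Euclidean plane bundle. Using the real tensor product, set
$$\xi(x,x')=\mu(x)\otimes\nu(x')-\nu(x)\otimes\mu(x'),\qquad\mathcal E=\frac12\iint_{X\times X}G\,|\xi|^2.$$

**Lemma 1.** $\ \mathcal E\le-K(\mu,\nu)\,|\mu\wedge\nu|^2\le4\mathcal E\le4[|\mu|^2,|\nu|^2]$.

*Proof.* We have
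$$|\xi|^2=|\mu(x)|^2|\nu(x')|^2+|\nu(x)|^2|\mu(x')|^2-2f(x)f(x').$$
So $\mathcal E=[|\mu|^2,|\nu|^2]-[f,f]$, and the right side of (2) is $\mathcal E+3[h,h]$. With complex products,
$$|\xi|^2-2h(x)h(x')=|\mu(x)\nu(x')-\nu(x)\mu(x')|^2\ge0.$$
Integrating against $G$ gives $[h,h]\le\mathcal E$. Finally, $[f,f]$ and $[h,h]$ are nonnegative. ∎

## 3. Estimates with relative error

In this section $\alpha,\beta$ are simple closed geodesics of length at most $L$, either equal or disjoint. Constants depend only on $L$. Fix $t_0=t_0(L)>0$ with $2t_0\le t_\alpha$ for all such $\alpha$. Define functions on $X$ by
$$P_\alpha=\sum_Ap_A,\qquad S_\alpha=\sum_Ap_A^2,\qquad T_\alpha=P_\alpha^2-S_\alpha,\qquad P'_\alpha=P_\alpha-\mathbf 1_{\mathcal C_\alpha}\operatorname{sech}^2t.$$
Expanding the series for $\mu_\alpha$ gives
$$|\mu_\alpha|\le\frac2\pi P_\alpha,\qquad\Bigl||\mu_\alpha|^2-\frac4{\pi^2}S_\alpha\Bigr|\le\frac4{\pi^2}T_\alpha.\tag{6}$$

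**Lemma 2.** *For $x\in\mathbb H$ and $R\ge0$,*
$$\sum_{A:\ d(x,A)\ge t_\alpha+R}p_A(x)\lesssim\ell_\alpha^2e^{-R}.\tag{7}$$
*Consequently:*

- *$P'_\alpha\lesssim\ell_\alpha^2$ on $X$, and $P'_\alpha\lesssim\ell_\alpha^2\ell_\beta\cosh t$ on $\mathcal C_\beta$;*
- *$\int_XP'_\alpha\lesssim\ell_\alpha^2$;*
- *$\Sigma_{\alpha\beta}\lesssim\ell_\alpha^2\ell_\beta^2$.*

*Proof.* For each $A$ in the sum, take the ball of radius $t_0$ in the lifted collar of $A$ that touches the collar boundary at the point nearest to $x$. These balls are disjoint and lie outside the open ball of radius $R$ about $x$. Since $e^{-t_\alpha}\asymp\ell_\alpha$, the term $p_A(x)$ is at most a constant times $\ell_\alpha^2\int e^{-2d(x,\cdot)}$, integrated over its ball. Summing gives (7).

The two pointwise bounds follow by taking $R=0$ and $R=t_\beta-|t|$. Unfolding gives $\int P'_\alpha=\ell_\alpha\int_{|t|>t_\alpha}\operatorname{sech}t\,dt\lesssim\ell_\alpha^2$. By (3) and (4), $\Sigma_{\alpha\beta}\lesssim\int_\beta P'_\alpha\,ds\lesssim\ell_\alpha^2\ell_\beta^2$. ∎

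In particular, $P_\alpha\lesssim1$, $\|\mu_\alpha\|^2\asymp\ell_\alpha$, and $\|\mu_\alpha\|^2=\frac2\pi\ell_\alpha(1+O(\ell_\alpha^3))$. On $\mathcal C_\alpha$ we have
$$\ell_\alpha^2\lesssim\operatorname{sech}^2t\asymp P_\alpha,\qquad T_\alpha\le2P_\alpha P'_\alpha\lesssim\ell_\alpha^3\operatorname{sech}t.\tag{8}$$

The next lemma gives bounds proportional to $P_\alpha$ at every point, however far from $\alpha$.

**Lemma 3.** *Dropping the subscript $\alpha$, we have on all of $X$:*

*(a) $2\Delta S=P$.*

*(b) $\Delta(P^2\mathbf 1_{P\le\epsilon})\le4\epsilon P$ for every $\epsilon>0$.*

*(c) $\Delta(P^2)\lesssim P$, $\ \Delta(P^2\mathbf 1_{X\setminus\mathcal C})\lesssim\ell^2P$, and $\Delta T\lesssim\ell^2P$.*

*Proof.* Direct differentiation gives $(2-D)p_A=4p_A^2$. The derivatives of $p_A$ of each order are $O(p_A)$, so the series may be differentiated termwise. Thus $(2-D)P=4S$, and (1) gives (a).

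For (b), let $\Phi(v)=\epsilon v/(\epsilon+v)$, which is increasing and concave. Then
$$\begin{aligned}(2-D)\Phi(P)&=2\Phi(P)-\Phi'(P)(2P-4S)-\Phi''(P)|\nabla P|^2\\&\ge2\bigl(\Phi(P)-P\Phi'(P)\bigr)=\frac{2\epsilon P^2}{(\epsilon+P)^2}\ge\frac{P^2}{2\epsilon}\mathbf 1_{P\le\epsilon}.\end{aligned}$$
Apply (1), and use $G>0$ and $\Phi(P)\le P$.

The first two bounds in (c) follow from (b), because $P\lesssim1$ everywhere and $P\lesssim\ell^2$ off $\mathcal C$. Since $T\le P^2$, it remains to treat $T\mathbf 1_{\mathcal C}$. On $\mathcal C\cap\{\epsilon/2<P\le\epsilon\}$, (8) gives $T\lesssim\ell^3\epsilon^{-3/2}P^2$. By (b), this set contributes $O(\ell^3\epsilon^{-1/2}P)$ to $\Delta T$. Summing over dyadic $\epsilon\gtrsim\ell^2$ gives $O(\ell^2P)$. ∎

**Lemma 4.** *Let $J_{\alpha\beta}=[S_\alpha,S_\beta]$. Then*
$$J_{\alpha\beta}=\frac{3\pi}{16}\ell_\alpha\mathbf 1_{\alpha=\beta}+\frac{3\pi}4\Sigma_{\alpha\beta}\bigl(1+O(\ell_\alpha\ell_\beta)\bigr).$$

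*Proof.* Unfold $J_{\alpha\beta}=\frac12\int S_\alpha P_\beta$. When $\alpha=\beta$, pairs of equal lifts contribute $\frac12\ell_\alpha\int\operatorname{sech}^5t\,dt=\frac{3\pi}{16}\ell_\alpha$. Each orthogeodesic $(A,B)$ contributes $\frac12\int_{\mathbb H}p_A^2p_B$.

Take $A$ to be the imaginary axis and $B$ to have endpoints $e^{\pm\eta}$, so that $\tanh\eta=1/u$. Put $k_\theta(s)=(\cosh s-\cos\theta)^{-1}$. At the point $e^{s+i\theta}$,
$$p_A=\sin^2\theta,\qquad p_B=\sinh^2\eta\,\sin^2\theta\;k_\theta(s+\eta)k_\theta(s-\eta).$$
The area element is $ds\,d\theta/\sin^2\theta$. Hence
$$\int_{\mathbb H}p_A^2p_B=\sinh^2\eta\int_0^\pi\sin^4\theta\int_{\mathbb R}k_\theta(s+\eta)k_\theta(s-\eta)\,ds\,d\theta.$$

We have $\|k_\theta\|_2^2\lesssim\theta^{-3}$ and $|k_\theta'|\lesssim k_\theta/\theta$. So the inner integral differs from $\|k_\theta\|_2^2$ by at most $2\eta\|k_\theta\|_2\|k'_\theta\|_2\lesssim\eta\theta^{-4}$.

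Also $\int k_\theta\,ds=2(\pi-\theta)/\sin\theta$ and $\partial_\theta k_\theta=-k_\theta^2\sin\theta$. Integration by parts gives
$$\int_0^\pi\sin^4\theta\,\|k_\theta\|_2^2\,d\theta=6\int_0^\pi(\pi-\theta)\sin\theta\cos\theta\,d\theta=\frac{3\pi}2.$$
Thus $\int p_A^2p_B=\frac{3\pi}2u^{-2}(1+O(1/u))$, and $1/u\lesssim\ell_\alpha\ell_\beta$. ∎

Lemma 3 gives $\Delta T_\alpha\lesssim\ell_\alpha^2\Delta S_\alpha$. Using this and (6) in each argument of $[\cdot,\cdot]$, we obtain
$$\kappa_{\alpha\beta}:=[|e_\alpha|^2,|e_\beta|^2]=\frac4{\pi^2}\frac{J_{\alpha\beta}}{\ell_\alpha\ell_\beta}\bigl(1+O(\ell_\alpha^2+\ell_\beta^2)\bigr).\tag{9}$$
Lemma 3 also gives
$$\int P_\alpha P_\beta^2=2\int S_\alpha\,\Delta(P_\beta^2)\lesssim J_{\alpha\beta}.\tag{10}$$

## 4. Proof of Theorem C

We use Section 3 with $L=1$, so constants are absolute.

### Part (i)

Drop the subscript $\alpha$, and put $a=\|\mu_\alpha\|^2/\ell=\frac2\pi(1+\delta)$. By (4) and Lemmas 2 and 4,
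$$\delta=\frac{2\Sigma}{3\ell}\bigl(1+O(\ell^4)\bigr)=O(\ell^3),\qquad J=\frac{3\pi\ell}{16}\bigl(1+6\delta+O(\ell^5)\bigr).\tag{11}$$
Let $d$ be the length of the shortest orthogeodesic from $\alpha$ to itself. The open $d/2$-neighbourhood of $\alpha$ is an embedded annulus, so $2\ell\sinh(d/2)\le\operatorname{Area}(X)$. Hence $\cosh d\lesssim_{g,n}\ell^{-2}$, which gives $\delta\ge c_{g,n}\ell^3$.

Put $F=|\mu_\alpha|^2-a^2S$. By Lemma 3(a),
$$[|\mu_\alpha|^2,|\mu_\alpha|^2]=a^4J+a^2\int FP+[F,F].$$
We show that the last two terms are $O(\ell^6)$.

By (6), $|F|\lesssim T+\ell^3S$. So $|F|\lesssim\ell^3\operatorname{sech}t$ on $\mathcal C$, $|F|\lesssim\ell^4$ off $\mathcal C$, and $\Delta|F|\lesssim\ell^2P$. With Lemma 2 this yields
$$\int|F|P'\lesssim\ell^6,\qquad\int|F|P\lesssim\ell^4,\qquad[F,F]\lesssim\ell^2\int|F|P\lesssim\ell^6.$$

It remains to bound $\int_{\mathcal C}F\operatorname{sech}^2t$. By (3), on the collar $\mu_\alpha=a\operatorname{sech}^2t+\rho$, where $\rho$ has mean zero on each circle $t=\text{const}$. Moreover $|\rho|\lesssim P'+\ell^3\lesssim\ell^3\cosh t$, and $0\le S-\operatorname{sech}^4t\le(P')^2$. The mean of $F$ on such a circle is therefore $O(\ell^6\cosh^2t)$, so the integral is $O(\ell^6)$.

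Now (2) gives
$$K(e_\alpha,ie_\alpha)=-\frac{4[|\mu_\alpha|^2,|\mu_\alpha|^2]}{(a\ell)^2}=-\frac{4a^2J}{\ell^2}+O(\ell^4).$$
Substituting (11) proves (i). ∎

### Part (ii)

We may take $|z|=|z'|=1$. The right side of (2) is then $\kappa_{\alpha\beta}+O\bigl(\int|e_\alpha|^2|e_\beta|^2\bigr)$. Every point lies outside one of the two collars. So Lemma 2 and (10) give
$$\int P_\alpha^2P_\beta^2\lesssim\ell_\alpha^2\int P_\alpha P_\beta^2+\ell_\beta^2\int P_\alpha^2P_\beta\lesssim(\ell_\alpha^2+\ell_\beta^2)J_{\alpha\beta}.$$
Also $|ze_\alpha\wedge z'e_\beta|^2=1+O(\ell_\alpha^3\ell_\beta^3)$. By (9) and Lemma 4,
$$-K(ze_\alpha,z'e_\beta)=\frac3\pi\frac{\Sigma_{\alpha\beta}}{\ell_\alpha\ell_\beta}\bigl(1+O(\ell_\alpha^2+\ell_\beta^2)\bigr).\tag{12}$$
Comparing with (4) proves (ii). ∎

### Part (iii)

For orthonormal $\mu,\nu$, Lemma 1 and Cauchy–Schwarz give
$$-K(\mu,\nu)\le2N(|\mu|^2)\cdot2N(|\nu|^2).\tag{13}$$
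So we bound $N(|\mu|^2)$ when $\|\mu\|=1$.

Call $\alpha$ *short* if $\ell_\alpha\le1/10$. Let $\psi$ equal the zeroth Fourier mode $\overline{\phi_0^\alpha}\cos^2y$ of $\mu$ on each short collar, and $0$ elsewhere. Put $\rho=\mu-\psi$. The collar is $|y|<y_\alpha$, where $\cos y_\alpha=\tanh(\ell_\alpha/2)$. Thus
$$z_\alpha:=\int_{\mathcal C_\alpha}|\psi|^2=\frac\pi2\ell_\alpha|\phi_0^\alpha|^2\bigl(1+O(\ell_\alpha^3)\bigr),\qquad\sum_\alpha z_\alpha+\|\rho\|_2^2=1.$$
Set
$$b_\alpha=z_\alpha\ell_\alpha^3+\int_{\mathcal C_\alpha}|\rho|^2,\qquad b=\sum_\alpha z_\alpha\ell_\alpha^3+\|\rho\|_2^2,\qquad F=|\mu|^2-|\psi|^2.$$
We claim that $\|F\|_1+\|F\|_\infty\lesssim b$. For $j=1,2$, let $\mathcal C_\alpha^j=\{|y|\le y_\alpha-j\ell_\alpha\}$.

*Inside $\mathcal C^1_\alpha$.* Write $\ell=\ell_\alpha$. Parseval's identity gives
$$b_\alpha\ge\ell\sum_{k\ne0}|\phi_k|^2\int_{-y_\alpha}^{y_\alpha}e^{-4\pi ky/\ell}\cos^2y\,dy\gtrsim\ell^4\sum_{k\ne0}\frac{|\phi_k|^2}{|k|}e^{4\pi|k|y_\alpha/\ell}.$$
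With $v=(y_\alpha-|y|)/\ell\ge1$, we therefore have
$$|\phi-\phi_0|\lesssim\ell^{-2}e^{-2\pi v}b_\alpha^{1/2}.$$
Also $|\phi_0|\lesssim\ell^{-2}b_\alpha^{1/2}$ and $\cos y\le2v\ell$. Hence $|F|\lesssim v^4e^{-2\pi v}b_\alpha\lesssim b_\alpha$. Since collars have area at most $4$ and $\sum b_\alpha\le b$, both claimed bounds hold on $\bigcup\mathcal C^1_\alpha$.

*Outside $\bigcup\mathcal C^1_\alpha$.* On $\mathcal C_\alpha\setminus\mathcal C^2_\alpha$ we have $|\psi|^2\lesssim z_\alpha\ell_\alpha^3$. So the integral of $|\mu|^2+|\psi|^2$ over $X\setminus\bigcup\mathcal C_\alpha^2$ is $O(b)$. This gives the $L^1$ bound.

Consider a point outside $\bigcup\mathcal C^1_\alpha$ and outside the open cusp regions of area $1$. It is the centre of an embedded ball of absolute radius that misses $\bigcup\mathcal C^2_\alpha$. The mean value inequality gives $|\mu|^2\lesssim b$ there.

In a cusp region $\{\operatorname{Im}z\ge1\}/\mathbb Z$, the Schwarz lemma bounds $|\mu|$ at height $Y$ by $Y^2e^{-2\pi(Y-1)}\le1$ times its maximum on the boundary. This proves the claim.

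It follows that $N(F)\le\|F\|_2\lesssim b$. Since $G>0$ and $|\psi|^2\le\sum|\phi_0^\alpha|^2S_\alpha$, (11) gives
$$2N(|\mu|^2)\le2\sum_\alpha|\phi_0^\alpha|^2J_{\alpha\alpha}^{1/2}+O(b)\le\sum_\alpha z_\alpha\Psi(\ell_\alpha)+C_1\|\rho\|_2^2,$$
where $\Psi(\ell)=\sqrt{3/(\pi\ell)}+C_1\ell^{5/2}$.

The right side is a convex combination of $C_1$ and the values $\Psi(\ell_\alpha)$. The function $\Psi$ is convex, so its maximum on $[\Lambda,1/10]$ is at an endpoint. Thus $2N(|\mu|^2)\le\max(\Psi(\Lambda),C_2)$ if $\Lambda\le1/10$, and $2N(|\mu|^2)\le C_2$ otherwise. In either case the square of the bound is at most $3/(\pi\Lambda)+C\min(\Lambda,1)^2$ for a large absolute $C$. Now apply (13). ∎

## 5. Proof of Theorem B

From now on constants may depend on $(g,n)$.

### Cutting orthogeodesics

Let $A,B$ be lifts of curves of $\mathcal P$. Their common perpendicular crosses exactly those lifts of curves of $\mathcal P$ that separate $A$ from $B$. Let $Z$ be such a lift, covering $\gamma$, and let $\tau$ generate its stabilizer.

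*Cutting at $Z$* replaces $(A,B)$ by the two orthogeodesics $(A,Z)$ and $(Z,B)$. These meet $\gamma$ from opposite sides. The orthogeodesics with a marked crossing that yield these same two pieces are $(A,\tau^kB)$, $k\in\mathbb Z$, each occurring once.

Put $u_1=u(A,Z)$ and $u_2=u(Z,B)$, and let $s$ be the signed distance between the two feet on $Z$. The crossed hexagon formula [Bu, §2.4] gives
$$u(A,\tau^kB)=u_1u_2+\sqrt{(u_1^2-1)(u_2^2-1)}\,\cosh(s+k\ell_\gamma).$$
We have $u_1,u_2\ge\cosh t_\gamma$ and $\int_{\mathbb R}(1+\cosh s)^{-2}ds=2/3$. Comparing the sum with this integral gives
$$\sum_{k\in\mathbb Z}u(A,\tau^kB)^{-2}=\frac{2\vartheta}{3\ell_\gamma}\,u_1^{-2}u_2^{-2},\tag{14}$$
where $\vartheta\asymp1$, and $\vartheta\to1$ uniformly as $\ell_\gamma\to0$.

Cut $X$ along $\mathcal P$. A *passage* is an ordered pair of boundary circles, possibly equal, of one pair of pants. A *route* from $\alpha$ to $\beta$ is a sequence of passages that begins on a side of $\alpha$ and ends on a side of $\beta$. Each passage must begin on the circle glued to the one where the previous passage ended. Every orthogeodesic follows a route.

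For a passage $\mathsf p$, let $\Sigma(\mathsf p)$ be the sum of $u^{-2}$ over the orthogeodesics inside the pants that join its two circles. Applying (14) repeatedly, a route $\mathsf p_1,\dots,\mathsf p_j$ crossing $\gamma_1,\dots,\gamma_{j-1}$ contributes
$$\prod_{i=1}^j\Sigma(\mathsf p_i)\ \prod_{i=1}^{j-1}\frac{2\vartheta_i}{3\ell_{\gamma_i}}\tag{15}$$
to $\Sigma_{\alpha\beta}$, with each $\vartheta_i$ as in (14).

**Lemma 5.** *For distinct $\alpha,\beta\in\mathcal P$, we have $\Sigma_{\alpha\beta}\asymp\ell_\alpha\ell_\beta w_{\alpha\beta}$.*

*Proof. Lower bound.* Consider a passage between distinct circles of lengths $\ell,\ell'$. Let $\ell''$ be the third boundary length, equal to $0$ for a cusp. The seam joining the two circles has
$$u=\frac{\cosh(\ell''/2)+\cosh(\ell/2)\cosh(\ell'/2)}{\sinh(\ell/2)\sinh(\ell'/2)}.$$
So $\Sigma(\mathsf p)\gtrsim(\ell\ell')^2$.

Among the chains attaining $w_{\alpha\beta}$, take one with the fewest steps. It repeats no curve. Consecutive steps lie in different pants, since otherwise the middle curve could be deleted. So the chain defines a route, and (15) gives the lower bound.

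*Upper bound.* Let $\mathcal F\subset\mathcal P$, and let $\alpha,\beta\notin\mathcal F$ be distinct. Let $\Sigma^{\mathcal F}_{\alpha\beta}$ be the contribution of orthogeodesics that cross no curve of $\mathcal F$. We prove $\Sigma^{\mathcal F}_{\alpha\beta}\lesssim\ell_\alpha\ell_\beta w_{\alpha\beta}$ by downward induction on $|\mathcal F|$.

If $\alpha,\beta$ are adjacent, this is Lemma 2. Otherwise, cut each orthogeodesic at its first crossing after it last leaves $\alpha$. The curve $\gamma$ crossed there is adjacent to $\alpha$ and does not lie in $\mathcal F\cup\{\alpha,\beta\}$. The second piece crosses no curve of $\mathcal F\cup\{\alpha\}$. By (14), Lemma 2 and induction,
$$\Sigma_{\alpha\beta}^{\mathcal F}\lesssim\sum_\gamma\frac{\Sigma_{\alpha\gamma}\,\Sigma_{\gamma\beta}^{\mathcal F\cup\{\alpha\}}}{\ell_\gamma}\lesssim\ell_\alpha\ell_\beta\sum_\gamma\ell_\alpha\ell_\gamma^2w_{\gamma\beta}\lesssim\ell_\alpha\ell_\beta w_{\alpha\beta}.$$
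The last step follows by prefixing $\alpha$ to a chain from $\gamma$ to $\beta$. The sum is empty when $\mathcal F\cup\{\alpha,\beta\}=\mathcal P$, which starts the induction. There are at most $3g-3+n$ stages. ∎

### Consequences

By (4), (9) and Lemmas 4 and 5, for all $\alpha,\beta\in\mathcal P$, equal or not,
$$\langle\mu_\alpha,\mu_\beta\rangle\asymp\ell_\alpha\ell_\beta w_{\alpha\beta},\qquad\kappa_{\alpha\beta}\lesssim w_{\alpha\beta}.\tag{16}$$

Let $U_\alpha=\{|t|\le t_0\}\subset\mathcal C_\alpha$. We claim that
$$G\gtrsim w_{\alpha\beta}\quad\text{on }U_\alpha\times U_\beta.\tag{17}$$
We have $3\pi G\ge G_0:=\sum_\tau\operatorname{sech}^2d(x,\tau x')$. The function $\log G_0$ is $2$-Lipschitz in each variable. So on $U_\alpha\times U_\beta$, $G_0$ is comparable to its mean over $\alpha\times\beta$. Unfolding gives $\int_\beta G_0(x,\cdot)\,ds=2P_\beta(x)$. By (3) and (6), $\int_\alpha P_\beta\,ds\ge\frac\pi2\langle\mu_\alpha,\mu_\beta\rangle$. Now (16) gives (17).

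Let $M=(\langle e_\alpha,e_\beta\rangle)$, a real symmetric matrix. Put $m_{\alpha\beta}=(\hat\ell_\alpha\hat\ell_\beta)^{1/2}w_{\alpha\beta}$, so that $M_{\alpha\beta}\asymp m_{\alpha\beta}$ by (16). We have $m_{\alpha\alpha}=1$, and $m_{\alpha\beta}$ is the maximum over chains of $\prod_i(\hat\ell_{\gamma_{i-1}}\hat\ell_{\gamma_i})^{3/2}$. Therefore
$$m_{\alpha\gamma}m_{\gamma\beta}\le m_{\alpha\beta},\qquad m_{\alpha\gamma}^2w_{\alpha\beta}\le w_{\gamma\beta}.\tag{18}$$
The first inequality is concatenation of chains. The second is trivial for $\gamma=\alpha$. For $\gamma\ne\alpha$, it follows from $m_{\gamma\alpha}m_{\alpha\beta}\le m_{\gamma\beta}$ and $m_{\alpha\gamma}\le\hat\ell_\alpha^{1/2}$.

By (5), the eigenvalues of $M$ are $\asymp1$. By Cayley–Hamilton, $M^{-1}$ is a polynomial in $M$ of bounded degree with bounded coefficients. The first inequality in (18) then gives
$$|(M^{-1})_{\alpha\beta}|\lesssim m_{\alpha\beta}.\tag{19}$$

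### Completion of the proof

By (5), $|\mu\wedge\nu|^2\asymp\sum|\Xi_{\alpha\beta}|^2$. By Lemma 1, it suffices to show that $\mathcal E\asymp\sum w_{\alpha\beta}|\Xi_{\alpha\beta}|^2$.

Write $\xi=\sum\xi_{\alpha\beta}$, where
$$\xi_{\alpha\beta}=a_\alpha e_\alpha(x)\otimes b_\beta e_\beta(x')-b_\alpha e_\alpha(x)\otimes a_\beta e_\beta(x').$$
Then $|\xi_{\alpha\beta}|=|\Xi_{\alpha\beta}|\,|e_\alpha(x)|\,|e_\beta(x')|$, so
$$\iint G|\xi_{\alpha\beta}|^2=\kappa_{\alpha\beta}|\Xi_{\alpha\beta}|^2.\tag{20}$$
The triangle inequality and (16) give the upper bound for $\mathcal E$.

For the lower bound, (3) shows that $\langle\mu,e_\alpha\rangle=\int_{U_\alpha}\mu\bar\chi_\alpha$ for every tangent vector $\mu$. Here $\chi_\alpha$ is a constant multiple of $\cos^2y$, and $\|\chi_\alpha\|_{L^2(U_\alpha)}\lesssim1$. Apply these functionals to $\xi$ in each variable. The result is
$$H_{\alpha\beta}=\sum_{\gamma,\gamma'}M_{\alpha\gamma}M_{\beta\gamma'}\Xi_{\gamma\gamma'},\qquad\text{with}\qquad|H_{\alpha\beta}|^2\lesssim\iint_{U_\alpha\times U_\beta}|\xi|^2.$$
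By (17), $\sum w_{\alpha\beta}|H_{\alpha\beta}|^2\lesssim\mathcal E$. Invert $M$ in both indices, use (19), and apply the second inequality in (18) twice:
$$w_{\alpha\beta}|\Xi_{\alpha\beta}|^2\lesssim\sum_{\gamma,\gamma'}m_{\alpha\gamma}^2m_{\beta\gamma'}^2w_{\alpha\beta}|H_{\gamma\gamma'}|^2\le\sum_{\gamma,\gamma'}w_{\gamma\gamma'}|H_{\gamma\gamma'}|^2\lesssim\mathcal E.$$
This proves the two-sided estimate.

Diagonal weights are at least $1$, and the other weights are at most $1$. The plane spanned by $e_\alpha,e_\beta$ has $-K\asymp w_{\alpha\beta}$. Hence $-K_{\max}\asymp\min_{\alpha\ne\beta}w_{\alpha\beta}$. A chain without repetitions shows that $w_{\alpha\beta}\ge\prod_{\gamma\in\mathcal P}\hat\ell_\gamma^{\,3}\ge\sigma^3$.

If $3g-3+n\ge3$, some pants decomposition contains a separating curve $\gamma$ with other curves of the decomposition on both sides. Let $\ell_\gamma\to0$ with the other lengths fixed. Then $\min w_{\alpha\beta}\asymp\ell_\gamma^3\asymp\sigma^3$, so the exponent $3$ is optimal. ∎

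## 6. Proof of Theorem A

**Lemma 6.** *As $\epsilon=\max_{\gamma\in\mathcal P}\ell_\gamma\to0$,*
$$-K_{\max}(X)=(1+O(\epsilon))\,\frac3\pi\min_{\alpha\ne\beta}\frac{\Sigma_{\alpha\beta}}{\ell_\alpha\ell_\beta}.$$

*Proof.* The inequality $\le$ follows from (12).

For the reverse inequality, Lemma 3(c) and (10) give $[P_\alpha^2\mathbf 1_{X\setminus\mathcal C_\alpha},P_\beta^2]\lesssim\ell_\alpha^2J_{\alpha\beta}$. By (6) and (9), only a fraction $O(\epsilon^2)$ of the integral (20) comes from outside $\mathcal C_\alpha\times\mathcal C_\beta$. These product sets are pairwise disjoint. Hence
$$\mathcal E=\tfrac12(1+O(\epsilon))\sum\kappa_{\alpha\beta}|\Xi_{\alpha\beta}|^2.$$
Since $M=I+O(\epsilon^3)$, we also have $|\mu\wedge\nu|^2=\frac12(1+O(\epsilon^3))\sum|\Xi_{\alpha\beta}|^2$. Lemma 1 gives $-K\ge(1-O(\epsilon))\min\kappa_{\alpha\beta}$. By (9) and Lemma 4, this minimum is attained off the diagonal and has the stated value. ∎

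**Lemma 7.** *Let $\mathsf p$ be a passage between distinct circles of lengths $\ell,\ell'$. As all boundary lengths of the pants tend to $0$, with a cusp counted as length $0$,*
$$\frac{\Sigma(\mathsf p)}{(\ell\ell')^2}\longrightarrow c_0:=\frac{21\zeta(3)}{16\pi^4}.$$

*Proof.* The universal cover of the pants is tiled by right-angled hexagons, obtained from one another by reflection in the seams. A cusp replaces a side by an ideal vertex. Normalize so that one hexagon converges to the ideal triangle $(0,1,\infty)$, with its sides on the two given circles tending to $\infty$ and $0$.

The tiling then converges, tile by tile, to the Farey tessellation. This labels the boundary lines by points of $\mathbb Q\cup\{\infty\}$. The collar boundaries have length $\ell\coth(\ell/2)\to2$. So the lifted collars converge to the Ford horodiscs, whose boundaries have length $2$ in $\mathbb H/\Gamma(2)$.

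The orthogeodesics in $\Sigma(\mathsf p)$ correspond to the pairs $(A,B)$ labelled $(\infty,a/c)$, where $c$ is odd, $a$ is even, $\gcd(a,c)=1$ and $0\le a<2c$. There are $\varphi(c)$ of these for each odd $c$, where $\varphi$ is Euler's function. The two Ford horodiscs are at distance $2\log c$, and the collar half-widths are $\log(4/\ell)+o(1)$ and $\log(4/\ell')+o(1)$. So for each fixed label,
$$\ell\ell'\,u(A,B)\to8c^2.$$

We next justify passing to the limit in the sum. Each of these perpendiculars leaves the collar of $A$ between the seams joining $A$ to the lines labelled $0$ and $2$. Its exit point is therefore within bounded distance of $i\in\mathbb H$, and so $u(A,B)^{-2}\lesssim\ell^2p_B(i)$. By (7), the lines $B$ whose collars lie at distance at least $R$ from $i$ contribute $O((\ell\ell')^2e^{-R})$.

For fixed $R$, the ball of radius $R$ about $i$ is eventually covered by a fixed finite set of tiles. A tile meets only the collars of its own boundary sides. Hence the remaining labels lie in a fixed finite set.

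The limit is therefore
$$\frac1{64}\sum_{c\text{ odd}}\frac{\varphi(c)}{c^4}=\frac1{64}\cdot\frac{1-2^{-3}}{1-2^{-4}}\cdot\frac{\zeta(3)}{\zeta(4)}=\frac{21\zeta(3)}{16\pi^4}.\qquad∎$$

For distinct $\alpha,\beta\in\mathcal P$, let $j(\alpha,\beta)$ be the least number of steps in a chain joining them. Every route from $\alpha$ to $\beta$ has at least this many passages. A route with exactly this many uses only passages between distinct curves.

**Lemma 8.** *We always have $j(\alpha,\beta)\le r$, and equality occurs for some $\mathcal P,\alpha,\beta$. When equality holds, there are exactly $2^g$ routes with $r$ passages from $\alpha$ to $\beta$, and every other curve of $\mathcal P$ is crossed by one of them.*

*Proof.* Consider the dual graph of $\mathcal P$. It has $V=2g-2+n$ vertices and first Betti number $g$. Each vertex is trivalent when cusps are counted as legs. Note that $r=V-2+\min(g,2)$.

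If $r=1$, the type is $(0,5)$ or $(1,2)$, and $\mathcal P=\{\alpha,\beta\}$. There is one route with a single passage for $(0,5)$. There are two for each of the two graphs of type $(1,2)$.

Now let $r\ge2$. We may assume $j=j(\alpha,\beta)\ge2$. A shortest chain passes through distinct vertices $Y_1,\dots,Y_j$. By minimality, $\alpha$ meets none of $Y_2,\dots,Y_j$, and $\beta$ meets none of $Y_1,\dots,Y_{j-1}$. Also, $\alpha$ and $\beta$ have no common vertex. So each of $\alpha,\beta$ either is a loop or leads to a further vertex, and these further vertices are distinct.

Let $e\le\min(g,2)$ be the number of loops among $\alpha,\beta$. Then $j+2-e\le V$, which gives $j\le r$.

Suppose equality holds. Then $e=\min(g,2)$, and the vertices just listed form a spanning path. Exactly $g$ edges lie off this path, including the $e$ loops.

If $g>2$, the two end vertices have no free half-edge, and each inner vertex has one. The remaining $g-2$ edges are therefore pairwise disjoint and are not loops. By minimality of $j$, each joins consecutive vertices, and so doubles an edge of the path.

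In all cases, a shortest route is specified by choosing a side of each end loop and one edge from each doubled pair. This gives $2^g$ routes, which together cross every curve other than $\alpha,\beta$.

To realize equality, take a path with $V$ vertices and attach loops at $\min(g,2)$ of its ends. If $g>2$, double $g-2$ disjoint edges between inner vertices, which is possible because $V-2\ge2(g-2)$. Complete the graph with $n$ legs. At each end, take the loop if there is one, and the end edge otherwise. ∎

**Proof of Theorem A.** Put
$$c_*=\frac3\pi\,2^g\,c_0^{\,r}\Bigl(\frac23\Bigr)^{r-1}=\frac{9\cdot2^{g-1}}\pi\Bigl(\frac{7\zeta(3)}{8\pi^4}\Bigr)^r.$$
Suppose all lengths of $\mathcal P$ tend to $0$ and $j(\alpha,\beta)=r$. By (15) and Lemma 7, a shortest route crossing $\gamma_1,\dots,\gamma_{r-1}$ contributes
$$(1+o(1))\,c_0^{\,r}\Bigl(\frac23\Bigr)^{r-1}\ell_\alpha\ell_\beta\prod_{i=1}^{r-1}\ell_{\gamma_i}^3\tag{21}$$
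to $\Sigma_{\alpha\beta}/(\ell_\alpha\ell_\beta)$.

*Surfaces attaining the bound.* Choose $\mathcal P,\alpha,\beta$ with $j(\alpha,\beta)=r$, and give every curve of $\mathcal P$ length $\Lambda$. For small $\Lambda$, the systole is $\Lambda$.

An orthogeodesic whose route has more than $r$ passages can be cut at its first $r$ crossings. By (14) and Lemma 2, all such orthogeodesics contribute $O(\Lambda^{4(r+1)-r})$ to $\Sigma_{\alpha\beta}$. They therefore contribute $O(\Lambda^{3r+2})$ to $\Sigma_{\alpha\beta}/\Lambda^2$. Lemmas 6 and 8 and formula (21) now give
$$-K_{\max}\le(c_*+o(1))\Lambda^{3r-1}.$$

*The bound for all surfaces.* Take any sequence of surfaces with $\operatorname{sys}(X)\ge\Lambda$ and $\Lambda\to0$. We must show that
$$\liminf\frac{-K_{\max}(X)}{\Lambda^{3r-1}}\ge c_*.$$
We may pass to a subsequence realizing the lower limit and assume that the ratio is bounded.

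Choose pants decompositions with lengths less than $L$. By Theorem B, some pair has $w_{\alpha\beta}=O(\Lambda^{3r-1})$. Since $w_{\alpha\beta}\ge\Lambda^{3j(\alpha,\beta)-1}$, this pair eventually has $j(\alpha,\beta)=r$.

All lengths are at least $\Lambda$. So the bound on $w_{\alpha\beta}$ forces every curve on every $r$-step chain from $\alpha$ to $\beta$ to have length $O(\Lambda)$. By Lemma 8, these chains include every curve of $\mathcal P$. Thus Lemma 6 and (21) apply.

Now let $\alpha',\beta'\in\mathcal P$ be any distinct pair. If $j(\alpha',\beta')<r$, Lemma 5 gives $\Sigma_{\alpha'\beta'}/(\ell_{\alpha'}\ell_{\beta'})\gtrsim\Lambda^{3r-4}$. If $j(\alpha',\beta')=r$, keep only the $2^g$ shortest routes. Then (21) gives
$$\frac3\pi\frac{\Sigma_{\alpha'\beta'}}{\ell_{\alpha'}\ell_{\beta'}}\ge(c_*-o(1))\Lambda^{3r-1}.$$
Lemma 6 completes the proof. ∎
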